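\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\title{\bf\Large Sharp Stability for Maximal $C_{2k+1}$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_k(n,m)$ be the largest number of vertices that must be deleted from a maximal $C_{2k+1}$-free graph with $n$ vertices and at least $n^2/4-m$ edges to leave a complete bipartite graph. For every fixed $k\geq1$ and all $n\ll m\leq n^2/4$, we prove that
\[
g_k(n,m)=(1+o(1))\min\left\{\frac{m}{\sqrt{(4k-2)n}},\ \frac n2+\frac{2m}{n}\right\}.
\]
We also determine $g_k(n,m)$ up to an additive error $O(m/n)$, uniformly for $k\leq n/5$. Beyond the threshold $m\approx n^{3/2}$, we show that the order of the largest guaranteed balanced complete bipartite subgraph decays exponentially in $m/n^{3/2}$, and we find the exact rate.
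\end{abstract}

\section{Introduction}

A graph is {\it maximal $H$-free} if it has no subgraph isomorphic to $H$, but acquires one whenever an edge is added. Write $t_r(n)$ for the number of edges of the $r$-partite Tur\'an graph on $n$ vertices. Tyomkyn and Uzzell \cite{TU} asked how close to $t_r(n)$ the size of a maximal $K_{r+1}$-free graph must be to force an almost spanning complete $r$-partite subgraph. Popielarz, Sahasrabudhe and Snyder \cite{PSS} proved that $t_r(n)-o(n^{(r+1)/r})$ edges suffice, and that the exponent is optimal.

We study the corresponding problem for odd cycles. All complete bipartite graphs in this paper have two non-empty classes. Let $g(G)$ be the least number of vertices whose deletion from $G$ leaves a complete bipartite graph. Let $g_k(n,m)$ be the maximum of $g(G)$ over all maximal $C_{2k+1}$-free graphs $G$ with $n$ vertices and at least $n^2/4-m$ edges. For triangles, the order of magnitude is known in the following range.

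\begin{thm}[Popielarz, Sahasrabudhe and Snyder \cite{PSS}]
If $\varepsilon>0$ is fixed and $(\frac12+\varepsilon)n\leq m\leq n^{3/2}$, then $g_1(n,m)=\Theta(m/\sqrt n)$.
\end{thm}

Wang, Wang, Yang and Yuan showed that $n^{3/2}$ is also the threshold for every longer odd cycle.

\begin{thm}[Wang, Wang, Yang and Yuan \cite{WWYY}]\label{thm-old}
If $k\geq2$, $n\geq(2k)^{9k^2}$ and $0<\varepsilon<\frac1{2000k^2}$, then $g_k(n,\varepsilon n^{3/2})\leq250k^2\varepsilon n$.
\end{thm}

Their construction gives the lower bound $\varepsilon^2n/(16k)$ for large $n$. Gerbner \cite{G} treated further $3$-chromatic forbidden graphs, and Wang, Wang and Yang \cite{WWY} found the threshold for several odd cycles sharing an edge. For $m=O(kn)$, the distance of a $C_{2k+1}$-free graph from being bipartite, not necessarily complete, was studied by Ren, Wang, Wang and Yang \cite{RWWY} and by Yan and Peng \cite{YP}. To our knowledge, no asymptotic formula for $g_k(n,m)$ was known, even for $k=1$. Our main result gives one.

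\begin{thm}\label{thm-main}
Let $k\geq1$ be fixed. If $m/n\to\infty$ and $m\leq n^2/4$, then
\[
g_k(n,m)=(1+o(1))\min\left\{\frac{m}{\sqrt{(4k-2)n}},\ \frac n2+\frac{2m}{n}\right\}.
\]
\end{thm}

Thus the optimal constant in place of $250k^2$ in Theorem \ref{thm-old} is asymptotically $1/\sqrt{4k-2}$, and it decreases with $k$. For $m=o(n^2)$ we prove more: $m$ may be linear in $n$, and so may $k$. Define $h=h_k(n,m)\geq0$ by
\[
h^2=\max_{t=0,1,2,\ldots}\ t\left(m-\frac{(2k-1)tn}{2}\right).
\]
Completing the square shows that
\begin{equation}\label{eq-h}
\frac{m^2}{(4k-2)n}-\frac{(2k-1)n}{8}\leq h^2\leq\frac{m^2}{(4k-2)n}.
\end{equation}

\begin{thm}\label{thm-uniform}
There is an absolute constant $C$ such that for all $k\geq1$, $n\geq5k$ and $m\geq1$,
\[
\left|\,g_k(n,m)-\min\left\{h_k(n,m),\frac n2\right\}\right|\leq\frac{Cm}{n}.
\]
\end{thm}

In particular, for any $k=o(n)$ we have $g_k(n,m)=o(n)$ if and only if $m=o(\sqrt k\,n^{3/2})$. The condition $n\geq5k$ cannot be relaxed to $n\geq4k$. Indeed, a maximal $C_{2k+1}$-free graph on $n=4k$ vertices containing two disjoint copies of $K_{2k}$ has at least $n^2/4-n/2$ edges, and its induced bipartite subgraphs have at most four vertices.

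Beyond the threshold, the large subgraph given by Theorem \ref{thm-main} may be a star, so it is natural to ask for a balanced one. Let $b_k(n,m)$ be the largest $b$ such that every maximal $C_{2k+1}$-free graph with $n$ vertices and at least $n^2/4-m$ edges contains an induced $K_{b,b}$. It is shown in \cite{PSS} that $b_1(n,Dn^{3/2})=O(n\log D/D)$ for large fixed $D$, and the authors point out that they have no bound in the other direction. We prove that the decay is in fact exponential. Let $\varphi$ be the function on $[0,\infty)$ that equals $2^{-j}$ at each integer $j$ and is linear between consecutive integers. Then $2^{-d}\leq\varphi(d)<1.07\cdot2^{-d}$.

\begin{thm}\label{thm-bal}
Fix $k\geq1$ and $0<\eta<\frac12$. If $m=d\sqrt{k-1/2}\;n^{3/2}\geq1$ with $d\leq(\frac12-\eta)\log_2n$, then
\[
(1-o(1))\max\left\{1-\frac d2,\ 2^{-d}\right\}\frac n2\ \leq\ b_k(n,m)\ \leq\ (1+o(1))\,\varphi(d)\,\frac n2.
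\]
The two bounds agree asymptotically whenever $d\leq1$ or $d$ is an integer.
\end{thm}

The key to all three theorems is the next lemma. It says that the missing edges form a union of complete bipartite graphs, each of which costs a further $(2k-1)n/2$ edges.

\begin{lem}\label{lem-key}
Let $k\geq1$, $n\geq5k$ and $1\leq m\leq10^{-4}n^2$. Let $G$ be a maximal $C_{2k+1}$-free graph on $n$ vertices with $e(G)\geq n^2/4-m$. Then there are a partition $V(G)=X\cup Y\cup S$ and an integer $t\geq0$ such that:
\begin{itemize}
\item[(i)] $X$ and $Y$ are independent sets of size at least $0.47n$, and $(2k-1)t\leq|S|\leq300m/n$;
\item[(ii)] the set of non-adjacent pairs in $X\times Y$ has the form $\bigcup_{i=1}^tX_i\times Y_i$;
\item[(iii)] the number $M$ of these pairs satisfies $M+(2k-1)tn/2\leq m+|S|^2$.
\end{itemize}
\end{lem}

Section 2 contains a min-max result for paths, from which Lemma \ref{lem-key} is derived in Section 3. In Section 4 we find the complete bipartite subgraphs, and in Section 5 we give the matching constructions.

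Throughout, $L=2k-1$ and $[t]=\{1,\ldots,t\}$. The length $|P|$ of a path $P$ is its number of edges, and $P[u,v]$ is its subpath between $u$ and $v$. A path {\it from $A$ to $B$} has its first vertex in $A$ and its last vertex in $B$; its other vertices are unrestricted.

\section{Packing and covering tight paths}

A missing edge of a maximal $C_{2k+1}$-free graph is explained by a path of length $2k$. Such paths may overlap, and a common vertex need not occupy the same position on two of them. The lemma below shows that overlapping saves nothing. For general paths with a parity constraint, the packing and covering numbers can differ by a factor of about two (see \cite{CGGGLS}), which we cannot afford. The junctions used in the proof are modelled on the bases of blossoms in the matching algorithm of Micali and Vazirani \cite{MV}.

\begin{lem}\label{lem-paths}
Let $H$ be a graph and $A,B\subseteq V(H)$. Suppose that every path with fewer than $L$ vertices has an even number of vertices if it runs from $A$ to $B$, and an odd number if it runs from $A$ to $A$ or from $B$ to $B$. Call a path from $A$ to $B$ with exactly $L$ vertices {\rm tight}. Then for some $t\geq0$:
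\begin{itemize}
\item[(i)] there are $t$ vertex-disjoint tight paths, and they cover $A\cap B$;
\item[(ii)] there are sets $A_i\subseteq A$ and $B_i\subseteq B$, $i\in[t]$, such that a tight path from $a$ to $b$ exists if and only if $(a,b)\in\bigcup_{i=1}^tA_i\times B_i$;
\item[(iii)] a tight path meets $A$ only in its first vertex and $B$ only in its last vertex.
\end{itemize}
\end{lem}

\begin{proof}
For $k=1$ the tight paths are the single vertices of $A\cap B$, and we take all of them. Let $k\geq2$, so that $A\cap B=\emptyset$.

Add a vertex $r$ adjacent to $A\cup B$, and discard the components not containing $r$. Give the edges between $r$ and $B$ the sign $+1$, and all other edges the sign $-1$. The sign of a path or cycle is the product of the signs of its edges. The hypothesis now reads:
\begin{equation}\label{eq-neg}
\text{every negative cycle through $r$ has length at least $2k$.}
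\end{equation}
A {\it route} is a path starting at $r$. A route of length $\ell\geq 1$ has sign $(-1)^\ell$ if it starts through $A$, and sign $-(-1)^\ell$ if it starts through $B$. If $v$ is the $i$-th vertex of a tight path $P$, then $P$ gives two routes to $v$: the route $P^-(v)$ through $A$, of length $i$, and the route $P^+(v)$ through $B$, of length $2k-i$. They have opposite signs.

Let $\rho(v)$ be the distance from $r$ to $v$, and call a route to $v$ of length $\rho(v)$ a {\it geodesic}. A vertex $w\neq r$ is a {\it junction} if no vertex other than $r$ and $w$ lies on all geodesics to $w$. Every vertex of $A\cup B$ is a junction. If $w$ is a junction and $\rho(w)\geq2$, then there are two internally disjoint geodesics to $w$. This follows from Menger's theorem applied to the digraph of edges $uv$ with $\rho(v)=\rho(u)+1$. For $v\neq r$, let $J(v)$ be the first vertex after $r$ that lies on all geodesics to $v$. Then $J(v)$ is a junction.

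\begin{claim}\label{cl-1}
If $R$ and $R'$ are routes of opposite signs to a junction $w$, then $|R|+|R'|\geq2k$.
\end{claim}

\begin{proof}
We may assume that $\mu=\rho(w)<k$. If $\mu=1$, then one of the two routes forms a negative cycle with the edge $rw$, and we are done by \eqref{eq-neg}.

Otherwise, two internally disjoint geodesics to $w$ form a cycle $C$ of length $2\mu<2k$, which is positive by \eqref{eq-neg}. For $z\in V(C)\setminus\{r\}$, let $\sigma(z)$ be the common sign of the two arcs of $C$ from $r$ to $z$, and put $\sigma(r)=1$. By symmetry, assume that $R$ has sign $-\sigma(w)$. Cut $R$ at the vertices of $C$. Some piece $E$, running from $z$ to $z'$, has sign $-\sigma(z)\sigma(z')$.

Take an arc of $C$ between $z$ and $z'$ that does not have $r$ as an inner vertex. It has sign $\sigma(z)\sigma(z')$ and length at least $\rho(z')-\rho(z)$. Replacing it by $E$ gives a negative cycle through $r$, so
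\[
2k\leq2\mu+|E|+\rho(z)-\rho(z').
\]
Since $|R|\geq\rho(z)+|E|+\mu-\rho(z')$, we obtain $2k\leq|R|+\mu\leq|R|+|R'|$.
\end{proof}

\begin{claim}\label{cl-2}
A tight path containing $v$ also contains $J(v)$.
\end{claim}

\begin{proof}
Suppose that a tight path $P$ contains $v$ but not $w=J(v)$. Let $R$ be a geodesic to $v$, and let $u$ be the first vertex of $P$ that follows $w$ on $R$. Both $P^-(u)$ and $P^+(u)$ are longer than $\rho(u)$, since otherwise one of them, followed by $R[u,v]$, would be a geodesic to $v$ avoiding $w$. Their lengths add up to $2k$, so both are shorter than $2k-\rho(u)$.

Continue both routes from $u$ to $w$ backwards along $R$. This gives two routes to $w$ of opposite signs, each shorter than $2k-\rho(w)$. One of them, together with the geodesic $R[r,w]$, contradicts Claim \ref{cl-1}.
\end{proof}

\begin{claim}\label{cl-3}
Let a junction $w$ be the $i$-th vertex of a tight path $P$ and the $j$-th vertex of a tight path $Q$. Then $i=j$ and $\rho(w)=\min\{i,2k-i\}$. Moreover, following $P$ up to $w$ and then $Q$ gives a tight path.
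\end{claim}

\begin{proof}
A geodesic to $w$ differs in sign from $P^-(w)$ or from $P^+(w)$. Hence Claim \ref{cl-1} gives $\rho(w)=\min\{i,2k-i\}$, and the same holds for $j$. In particular $i\equiv j\pmod2$, so $P^-(w)$ and $Q^+(w)$ have opposite signs. By Claim \ref{cl-1}, $i+2k-j\geq2k$. By symmetry, $i=j$.

It remains to show that $P^-(w)$ and $Q^+(w)$ are internally disjoint. Name them $R_1$ and $R_2$ so that $R_1$ is a geodesic. Suppose that some inner vertex of $R_1$ lies on $R_2$, and let $v$ be the first one. Then $R_1[r,v]$ and $R_2[r,v]$ form a cycle of length less than $2k$, so they have the same sign. One starts through $A$ and the other through $B$, so their lengths differ, and $R_1[r,v]$ is the shorter. Thus $R_1[r,v]$ followed by $R_2[v,w]$ is a route with the sign of $R_2$ and of length less than $2k-|R_1|$. This contradicts Claim \ref{cl-1}.
\end{proof}

Applying Claim \ref{cl-3} to the vertices with $\rho=1$ gives (iii). Now form a digraph on the junctions, with an arc $uv$ whenever $u$ and $v$ are consecutive junctions, in this order, on some tight path. Call the first vertices of tight paths {\it sources} and their last vertices {\it sinks}. The junctions of a tight path form a directed path from a source to a sink. Conversely, applying Claim \ref{cl-3} once for each arc shows that every directed path from a source to a sink is the sequence of all junctions of some tight path.

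By Menger's theorem there is a $t$ for which we have $t$ vertex-disjoint directed paths from sources to sinks, and $t$ junctions $w_1,\ldots,w_t$ meeting all such paths. The corresponding $t$ tight paths share no junction, so they are vertex-disjoint by Claim \ref{cl-2}. This proves (i).

Let $A_i$ and $B_i$ be the sets of first and last vertices of the tight paths through $w_i$. Every tight path contains some $w_i$, and every pair in $A_i\times B_i$ is joined by a tight path by Claim \ref{cl-3}. This proves (ii).
\end{proof}

\section{Describing the missing edges}

In this section we prove Lemma \ref{lem-key}. We use two known results; in each of them, the case $k=1$ is due to the authors named first.

\begin{thm}[Mantel; F\"uredi and Gunderson \cite{FG}]\label{thm-ex}
A $C_{2k+1}$-free graph on $n\geq4k$ vertices has at most $n^2/4$ edges.
\end{thm}

\begin{thm}[Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}; Brandt, Faudree and Goddard \cite{BFG}]\label{thm-deg}
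Let $G$ be a non-bipartite graph on $n$ vertices. If $\delta(G)>2n/5$, then $G$ contains a triangle. If $\delta(G)\geq(n+2)/3$, then $G$ contains cycles of all lengths from $4$ up to its circumference.
\end{thm}

Call a bipartite graph {\it rich} if any two vertices of the same class, equal or not, have more than $2k$ common neighbors.

\begin{lem}\label{lem-parity}
Let $G$ be a $C_{2k+1}$-free graph containing a rich bipartite subgraph with classes $X,Y$. Let $Q$ be a path of $G$ with both ends in $X\cup Y$ and $1\leq|Q|\leq2k-1$. Then $|Q|$ is even if and only if the ends of $Q$ lie in the same class.
\end{lem}

\begin{proof}
Suppose not. Extend $Q$ greedily inside the rich subgraph to a path of length $2k-1$. The ends of this path lie in the same class, so they have a common neighbor outside the path. This gives a $C_{2k+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-key}]
Note that $n\geq100$. The first step is the usual one (compare \cite{PSS,RWWY,WWYY}): repeatedly delete a vertex of degree less than $0.48n$ in the current graph. After $j\leq n/25$ deletions, Theorem \ref{thm-ex} gives
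\[
\frac{n^2}4-m\leq\frac{(n-j)^2}4+0.48nj,\qquad\text{so}\qquad m\geq j\left(\frac n{50}-\frac j4\right)\geq\frac{jn}{100}.
\]
Hence the process stops after deleting a set $T$ with $|T|\leq100m/n\leq n/100$.

The graph $G-T$ has minimum degree at least $0.48n>2k$, so its circumference is at least $2k+1$. By Theorem \ref{thm-deg} it is bipartite, say with classes $X_0,Y_0$. Both classes have between $0.48n$ and $0.52n$ vertices. Two vertices of the same class therefore have at least $0.44n>2k$ common neighbors, and $G-T$ is rich.

Go through the vertices $v\in T$ one at a time. If $v$ has a neighbor in $X_0$ that has not yet been chosen, choose one and call it $x(v)$. Define $y(v)\in Y_0$ in the same way. Let $S$ consist of $T$ and all chosen vertices, and put $X=X_0\setminus S$ and $Y=Y_0\setminus S$. Then $|S|\leq3|T|\leq300m/n$ and $|X|,|Y|\geq0.47n$.

Let $A$ and $B$ be the sets of vertices of $T$ with a neighbor in $X$ and in $Y$, respectively. The vertices $x(a)$ for $a\in A$ and $y(b)$ for $b\in B$ are all defined and distinct. Extending paths of $G[T]$ by these vertices and using Lemma \ref{lem-parity}, we see that $H=G[T]$, $A$ and $B$ satisfy the hypothesis of Lemma \ref{lem-paths}. Take $t$, $A_i$ and $B_i$ from that lemma. Then $Lt\leq|T|$, which completes (i).

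Let $x\in X$ and $y\in Y$ be non-adjacent. By maximality they are joined by a path of length $2k$. An inner vertex in $X_0\cup Y_0$ would split this path into two paths obeying Lemma \ref{lem-parity}, and then its length would be odd. So all inner vertices lie in $T$, and they form a tight path. Conversely, if there is a tight path from $a$ to $b$, then
\begin{equation}\label{eq-nonadj}
\text{no neighbor of $a$ in $X_0$ is adjacent to a neighbor of $b$ in $Y_0$.}
\end{equation}
Thus (ii) holds, where $X_i$ is the set of vertices of $X$ with a neighbor in $A_i$, and $Y_i$ is the set of vertices of $Y$ with a neighbor in $B_i$.

For (iii), let $W$ be the vertex set of the $t$ disjoint tight paths, and let the $i$-th of them run from $a_i$ to $b_i$. By Lemma \ref{lem-paths} (iii), the only edges between $W$ and $X\cup Y$ have the form $xa_i$ with $x\in X$, or $yb_i$ with $y\in Y$. Replace each edge $xa_i$ by the edge joining $x$ to $y(b_i)$, and each edge $yb_i$ by the edge joining $y$ to $x(a_i)$. The new edges are distinct, and by \eqref{eq-nonadj} they were not present in $G$. Then delete all edges inside $S$, and delete $W$.

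The resulting graph has $n-Lt$ vertices and at least $e(G)-|S|^2/2$ edges. Since $A\cap B\subseteq W$, each vertex of $S\setminus W$ has neighbors in at most one of $X$ and $Y$. So this graph is bipartite, with $X$ and $Y$ in opposite classes, and $M$ pairs between its classes are non-adjacent. Hence
\[
\frac{n^2}4-m-\frac{|S|^2}2+M\leq\frac{(n-Lt)^2}4\leq\frac{n^2}4-\frac{Ltn}2+\frac{|S|^2}4,
\]
which gives (iii).
\end{proof}

\section{Finding large complete bipartite subgraphs}

Whenever Lemma \ref{lem-key} is applied below, we keep its notation and write $F=\bigcup_iX_i\times Y_i$. Note that $M=|F|\leq m+|S|^2\leq10m$.

The first part of the next lemma is the greedy argument of \cite{PSS,WWYY}. We randomize it in order to obtain the second part as well.

\begin{lem}\label{lem-greedy}
There are $X'\subseteq X$ and $Y'\subseteq Y$ such that $X'\cup Y'$ meets every pair of $F$ and $|X'|+|Y'|\leq\sqrt{tM}$. There are also such sets with the last inequality replaced by $\max\{|X'|,|Y'|\}\leq(\sqrt{tM}+\sqrt M)/2$.
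\end{lem}

\begin{proof}
At step $i=1,\ldots,t$, let $\alpha_i$ and $\beta_i$ be the numbers of undeleted vertices in $X_i$ and in $Y_i$. If $\alpha_i\beta_i=0$, do nothing. Otherwise delete the rest of $X_i$ with probability $\beta_i/(\alpha_i+\beta_i)$, and the rest of $Y_i$ with the remaining probability. Let $X'$ and $Y'$ be the deleted sets.

The $\alpha_i\beta_i$ pairs destroyed at step $i$ are not counted again, so $\sum_i\alpha_i\beta_i\leq M$ always. Given the past, step $i$ deletes on average at most $\sqrt{\alpha_i\beta_i}$ vertices, since $2\alpha\beta/(\alpha+\beta)\leq\sqrt{\alpha\beta}$. It changes $|X'|-|Y'|$ by an amount with mean $0$ and variance $\alpha_i\beta_i$. By the Cauchy--Schwarz inequality,
\[
\E(|X'|+|Y'|)\leq\sqrt{tM}\qquad\text{and}\qquad\E\big||X'|-|Y'|\big|\leq\sqrt M.
\]
Both statements follow.
\end{proof}

\begin{prop}\label{prop-up}
For $k\geq1$, $n\geq5k$ and $m\geq1$, we have $g_k(n,m)\leq\min\{h,n/2\}+O(m/n)$, with an absolute implied constant.
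\end{prop}

\begin{proof}
The bound is trivial for $m>10^{-4}n^2$. Otherwise apply Lemma \ref{lem-key} to a graph $G$ from the definition of $g_k(n,m)$, and assume that $|X|\leq|Y|$. Some vertex of $X$ has at most $M/|X|\leq22m/n$ non-neighbors in $Y$, so it is the center of a large induced star. This gives
\begin{equation}\label{eq-star}
g(G)\leq|X|+O(m/n)\leq n/2+O(m/n).
\end{equation}
We may therefore assume that $h\leq n/2$.

Delete $S$ and the sets from the first part of Lemma \ref{lem-greedy}. Either a complete bipartite graph remains, or a whole class has been deleted, in which case $|X|\leq\sqrt{tM}$ and \eqref{eq-star} applies. In both cases $g(G)\leq\sqrt{tM}+O(m/n)$. By Lemma \ref{lem-key} (iii),
\[
tM\leq h^2+t|S|^2.
\]
If $m\leq2Ln$, then $t\leq|S|/L=O(1)$, and so $\sqrt{tM}\leq h+O(m/n)$. If $m>2Ln$, then \eqref{eq-h} gives $m/\sqrt{Ln}\leq2h\leq n$. Since $t=O(m/(Ln))$, we obtain
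\[
\sqrt{tM}-h\leq\frac{t|S|^2}{2h}=O\left(\frac{|S|^2}{\sqrt{Ln}}\right)=O\left(\frac mn\cdot\frac{m}{n\sqrt{Ln}}\right)=O\left(\frac mn\right).\qedhere
\]
\end{proof}

\begin{prop}\label{prop-dense-up}
For fixed $k$ and $1\leq m\leq n^2/4$, we have $g_k(n,m)\leq n/2+2m/n+o(n)$.
\end{prop}

\begin{proof}
Gy\H{o}ri and Li \cite{GL} proved that for fixed $k\geq2$, a $C_{2k+1}$-free graph $G$ has $O(n^{1+1/k})$ triangles; for $k=1$ it has none. Hence
\[
\sum_v\big(\deg(v)-e(G[N(v)])\big)=2e(G)-o(n^2).
\]
Each $N(v)$ contains an independent set of size at least $\deg(v)-e(G[N(v)])$. So $G$ has an induced star on at least $2e(G)/n-o(n)\geq n/2-2m/n-o(n)$ vertices.
\end{proof}

We turn to balanced subgraphs. By Lemma \ref{lem-key} (ii), the task is to find large cross-disjoint subfamilies of two set systems on $[t]$. This problem was posed by Singer and Sudan \cite{SS}, and it was solved up to the constant in the exponent by Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}. We use their choice of subfamilies, which is based on a random sample. To obtain the exact constant, we analyze it with Harris's inequality \cite{H}: increasing events in a product probability space are positively correlated. We also need that
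\begin{equation}\label{eq-log}
\ln z\,\ln(1-z)\leq(\ln2)^2\qquad(0<z<1).
\end{equation}
Indeed, the left side is symmetric about $\frac12$. Its derivative has the sign of $(1-z)\ln(1-z)-z\ln z$, which is concave on $[0,\frac12]$ and vanishes at both ends.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm-bal}]
Apply Lemma \ref{lem-key}. Since $|X||Y|\geq e(G)-n|S|\geq n^2/4-301m$, both $X$ and $Y$ have $n/2+O(\sqrt m)$ vertices. We may assume that $t\geq1$. By part (iii) of the lemma and the AM--GM inequality,
\begin{equation}\label{eq-tM}
tM\leq\frac{(m+|S|^2)^2}{2Ln}=\left(1+O\left(\frac m{n^2}\right)\right)\frac{d^2n^2}4.
\end{equation}
If $d\leq1$, the second part of Lemma \ref{lem-greedy} gives an induced $K_{b,b}$ with $b\geq n/2-dn/4-o(n)$, as required.

Let $d\geq1$ and put $D=n^{1/2+\eta/4}$. Remove from $X$ and $Y$ the at most $2M/D$ vertices that lie in more than $D$ pairs of $F$, and restrict $X_i$, $Y_i$ and $F$ accordingly. Now $|X|$ and $|Y|$ are $(1+O(n^{-\eta/5}))n/2$, and \eqref{eq-tM} still holds. Put
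\[
q=\frac{t\ln2}{d|X|}=O(n^{-1/2}).
\]
Choose $R\subseteq X$ by including each vertex independently with probability $1-e^{-q}$. Write $F(y)=\{x\colon(x,y)\in F\}$, and define
\[
U=\{x\in X\colon R\cap X_i\neq\emptyset\text{ whenever }x\in X_i\},\qquad
V=\{y\in Y\colon R\cap F(y)=\emptyset\}.
\]
No pair of $U\times V$ lies in any $X_i\times Y_i$. Thus $G$ is complete between $U$ and $V$.

By Harris's inequality, $\Pr(x\in U)\geq\prod_{i\colon x\in X_i}(1-e^{-q|X_i|})$. Jensen's inequality and \eqref{eq-log} with $z=e^{-q|X_i|}$ give
\begin{equation}\label{eq-U}
\frac{\E|U|}{|X|}\geq\exp\Bigg(\frac1{|X|}\sum_{i\colon X_i\neq\emptyset}|X_i|\ln(1-e^{-q|X_i|})\Bigg)\geq\exp\left(-\frac{t(\ln2)^2}{q|X|}\right)=2^{-d}.
\end{equation}
Since $\Pr(y\in V)=e^{-q|F(y)|}$, Jensen's inequality and \eqref{eq-tM} give
\[
\mu:=\E|V|\geq|Y|e^{-qM/|Y|}=|Y|\,2^{-tM/(d|X||Y|)}\geq(1-o(1))\,2^{-d}\,\frac n2.
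\]
In particular $\mu=\Omega(n^{1/2+\eta})$.

\begin{claim}\label{cl-4}
$\Pr\big(|V|\leq(1-n^{-\eta/8})\mu\big)\leq\exp(-\Omega(n^{\eta/8}))$.
\end{claim}

\begin{proof}
We follow the method of Janson \cite{J}. Let $\psi(\theta)=\E e^{-\theta|V|}$ for $0\leq\theta\leq1/D$. Let $V_y$ be defined like $V$, but with $R\setminus F(y)$ in place of $R$. Then $V_y$ has the distribution of $V$ conditioned on $y\in V$, and it is independent of $R\cap F(y)$. Moreover, $|V|\geq|V_y|-D|R\cap F(y)|$. Hence
\[
\psi(\theta)\leq\E e^{-\theta|V_y|}\cdot\exp\big(qD(e^{\theta D}-1)\big)\leq\E e^{-\theta|V_y|}\cdot e^{2qD^2\theta}.
\]
It follows that
\[
-\psi'(\theta)=\sum_{y\in Y}\Pr(y\in V)\,\E e^{-\theta|V_y|}\geq\mu(1-2qD^2\theta)\psi(\theta),
\]
and so $\ln\psi(\theta)\leq-\mu\theta(1-qD^2\theta)$. By Markov's inequality, the probability in the claim is at most $\exp(-\mu\theta(n^{-\eta/8}-qD^2\theta))$. Take $\theta=n^{-1/2-3\eta/4}$. Then $qD^2\theta=O(n^{-\eta/4})$ and $\mu\theta=\Omega(n^{\eta/4})$, which proves the claim.
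\end{proof}

The event in Claim \ref{cl-4} contributes $o(1)$ to $\E|U|$. By \eqref{eq-U}, there is a choice of $R$ for which both $U$ and $V$ have at least $(1-o(1))2^{-d}n/2$ vertices.
\end{proof}

\section{The extremal constructions}

Our examples all have the following form. With disjoint sets $X_i$ and $Y_i$, this is the construction of \cite{WWYY}, which goes back to \cite{PSS}. Overlapping sets were used in \cite{WWY}.

\begin{defn}\label{defn-1}
Let $t\geq1$. Split $n-Lt$ vertices into sets $X,Y$ with $0\leq|X|-|Y|\leq1$, and let $X_i\subseteq X$ and $Y_i\subseteq Y$ for $i\in[t]$. The graph $G_0$ has the following edges.
\begin{itemize}
\item[(i)] Vertices $x\in X$ and $y\in Y$ are adjacent unless $(x,y)\in\bigcup_iX_i\times Y_i$. We write $M$ for the size of this union.
\item[(ii)] The other $Lt$ vertices form disjoint paths $P^i=z^i_1\ldots z^i_L$, $i\in[t]$. The vertex $z^i_1$ is joined to all of $X_i$, and $z^i_L$ to all of $Y_i$.
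\end{itemize}
\end{defn}

The sets $X$, $\{z^i_1\colon i\in[t]\},\ldots,\{z^i_L\colon i\in[t]\}$, $Y$ define a homomorphism from $G_0$ to $C_{2k+1}$. A cycle of length $2k+1$ in $G_0$ would use one vertex from each of these sets. It would therefore consist of some $P^i$ and an edge between $X_i$ and $Y_i$, and there is no such edge. So we may extend $G_0$ to a maximal $C_{2k+1}$-free graph $G$ on the same vertex set. Then
\begin{equation}\label{eq-edges}
e(G)\geq|X||Y|-M\geq\frac{n^2}4-\frac{Ltn}2-M.
\end{equation}

\begin{prop}\label{prop-ext}
Suppose that $G_0[X\cup Y]$ is rich. Then $G[X\cup Y]=G_0[X\cup Y]$. Suppose also, for some $i$, that $X_i$ and $Y_i$ are non-empty, every vertex of $X\setminus X_i$ has a neighbor in $Y_i$, and every vertex of $Y\setminus Y_i$ has a neighbor in $X_i$. Then in $G$ every neighbor in $X\cup Y$ of a vertex of $P^i$ lies in $X_i\cup Y_i$.
\end{prop}

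\begin{proof}
By Lemma \ref{lem-parity}, $X$ and $Y$ are independent in $G$. An edge between $X_i$ and $Y_i$ would close a $C_{2k+1}$ with $P^i$. This proves the first statement.

For the second, suppose by symmetry that $u\in X\setminus X_i$ is adjacent to $z^i_j$. If $j$ is even, we get a path of odd length $j+1\leq2k-1$ from $u$ to $X_i$. If $j\geq3$ is odd, we get a path of even length $2k-j+1\leq2k-2$ from $u$ to $Y_i$. Both contradict Lemma \ref{lem-parity}. If $j=1$, then $u$, $P^i$ and a neighbor of $u$ in $Y_i$ form a $C_{2k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-uniform}]
By Proposition \ref{prop-up}, only the lower bound remains. It is trivial if $m>10^{-4}n^2$ or $h=0$. Otherwise $n\geq100$, and the maximum defining $h$ is attained at some $t\geq1$ with $Lt\leq2m/n$. Put
\[
q=\left\lfloor\frac{\min\{h,|Y|\}}{t}\right\rfloor\leq\sqrt m\leq\frac n{100}.
\]
In Definition \ref{defn-1}, let $X_1,\ldots,X_t,Y_1,\ldots,Y_t$ be disjoint sets of size $q$. Then $M=tq^2\leq h^2/t=m-Ltn/2$, so $e(G)\geq n^2/4-m$ by \eqref{eq-edges}. The graph $G_0[X\cup Y]$ has minimum degree at least $0.48n$. Hence it is rich, and it equals $G[X\cup Y]$.

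Let $K$ be an induced complete bipartite subgraph of $G$. If $K[X\cup Y]$ has an edge, then it is complete bipartite with one class in $X$ and the other in $Y$, so it avoids $X_i$ or $Y_i$ for each $i$. If it has no edge, then it lies in $X$, in $Y$ or in some $X_i\cup Y_i$. In every case $K$ misses at least $tq$ vertices. Thus
\[
g(G)\geq tq\geq\min\{h,|Y|\}-t\geq\min\{h,n/2\}-4m/n.\qedhere
\]
\end{proof}

The set systems in the next two proofs are variants of examples in \cite{SS,HMST}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Passing to a subsequence, we may assume that $m/n^2\to\alpha\in[0,\frac14]$. If $\alpha=0$, the result follows from Theorem \ref{thm-uniform} and \eqref{eq-h}. Let $\alpha>0$. By Proposition \ref{prop-dense-up}, it suffices to show that $g_k(n,m)\geq(\frac12+2\alpha-o(1))n$.

Fix $0<\delta<4\alpha$. For every large integer $w$ there is an integer $s$ such that $p=(1-1/w)^s$ lies strictly between $1-4\alpha$ and $1-4\alpha+\delta$. As $w\to\infty$ we have $s\to\infty$, so we may fix $w\geq3$ and $s$ with $2^{-s}+2/w<\delta$.

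Use Definition \ref{defn-1} with $t=sw$. Label the vertices of $X$, and those of $Y$, by vectors in $[w]^s$ as evenly as possible. Index the sets $X_i,Y_i$ by the pairs $i=(j,c)\in[s]\times[w]$, and let them consist of the vertices whose $j$-th coordinate is $c$. Thus $x\in X$ and $y\in Y$ are adjacent exactly when their labels differ in every coordinate. For large $n$ all hypotheses of Proposition \ref{prop-ext} hold for every $i$, and
\[
e(G)\geq pn^2/4-O(n)\geq n^2/4-m.
\]

Let $K$ be an induced complete bipartite subgraph of $G$. If one class of $K$ avoids $X\cup Y$, then $K$ has at most $n/w+O(1)$ vertices by Proposition \ref{prop-ext}. Otherwise $K[X\cup Y]$ has non-empty classes $U\subseteq X$ and $V\subseteq Y$. Let $\alpha_jw$ be the number of values taken by the $j$-th coordinate on $U$. None of these values occurs on $V$, so $1/w\leq\alpha_j\leq1-1/w$ and
\[
|U|+|V|\leq\Big(\prod_j\alpha_j+\prod_j(1-\alpha_j)\Big)\frac n2+O(1).
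\]
Both products are at most $p$, and the smaller is at most $2^{-s}$ because their product is at most $4^{-s}$. In either case $K$ has at most $(1-4\alpha+2\delta)n/2+O(1)$ vertices. Hence $g(G)\geq(\frac12+2\alpha-\delta)n-O(1)$. Since $\delta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-bal}]
Since $b_k(n,m)\leq n/2$, we may assume that $d\geq n^{-1/10}$. Put
\[
\delta=n^{-\eta/4},\qquad d'=(1-\delta)d,\qquad t=\left\lceil d\sqrt{\frac n{2L}}\,\right\rceil.
\]
Then $\varphi(d')=(1+o(1))\varphi(d)$, and for large $n$ we have $Ltn/2\leq(1+\delta)m/2$ and $d^2n^2/(4t)\leq m/2$.

Independently for each $v\in X\cup Y$, form a set $I_v\subseteq[t]$ by making $\lfloor d'\rfloor$ or $\lfloor d'\rfloor+1$ independent uniform draws from $[t]$. The number of draws is chosen at random so that its mean is $d'$. Use Definition \ref{defn-1} with $X_i=\{x\in X\colon i\in I_x\}$ and $Y_i=\{y\in Y\colon i\in I_y\}$. We need three properties.
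\begin{itemize}
\item[(a)] $M\leq(1-\delta)m/2$. Since $\E M\leq d'^2n^2/(4t)\leq(1-\delta)^2m/2$, this has probability at least $\delta$ by Markov's inequality.
\item[(b)] Every $X_i$ and $Y_i$ has at most $n^{2/3}$ vertices. These sizes are binomial with mean $O(\sqrt n)$, so this fails with probability $o(\delta)$ by Chernoff's bound.
\item[(c)] For every $I\subseteq[t]$ with $|I|\leq t/2$, each of $X$ and $Y$ has at most $(1+\delta)\varphi(d')n/2$ vertices $v$ with $I_v\subseteq I$. Here $\Pr(I_v\subseteq I)\leq\varphi(d')$ and $\varphi(d')\geq n^{-1/2+\eta}$, while $t=O(\sqrt n\log n)$. By Chernoff's bound, this fails with probability at most $2^{t+1}\exp(-n^{1/2+\eta/2}/6)=o(\delta)$.
\end{itemize}
Fix an outcome with all three properties. By (a) and \eqref{eq-edges}, $e(G)\geq n^2/4-m$. By (b), each vertex of $X\cup Y$ has $o(n)$ non-neighbors in the opposite class. So $G_0[X\cup Y]$ is rich and equals $G[X\cup Y]$.

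An induced $K_{b,b}$ in $G$ with $b>Lt$ yields sets $U\subseteq X$ and $V\subseteq Y$, each of size at least $b-Lt$, that are complete to each other. The sets $\bigcup_{x\in U}I_x$ and $\bigcup_{y\in V}I_y$ are disjoint, so one of them has at most $t/2$ elements. By (c),
\[
b\leq(1+\delta)\varphi(d')\frac n2+Lt=(1+o(1))\varphi(d)\frac n2.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} The constant $\frac12$ in the range of $d$ in Theorem \ref{thm-bal} cannot be increased. In Lemma \ref{lem-key}, the $b$ vertices of $X$ with the fewest non-neighbors in $Y$ have at least $|Y|-O(bm/n)$ common neighbors. Hence $b_k(n,m)=\Omega(\sqrt n/\log n)$ whenever $d=O(\log n)$. We have not determined $b_k(n,m)$ beyond the range of Theorem \ref{thm-bal}, and for non-integer $d>1$ our two bounds differ by a factor smaller than $1.07$.

\end{document}
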